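\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\BB}{\mathbb B}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Ber}{\mathrm{Ber}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\calG}{\mathcal G}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}\sloppy
\title[Open ASEP on the coexistence line]{Shock location and limit fluctuations of open ASEP on the coexistence line: general rates and weak asymmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a functional central limit theorem for the stationary height function of open ASEP on the whole coexistence line, with no further condition on the five rates, and we describe the configuration seen from the shock up to an exponentially small error. We then let the asymmetry $\eps$ vanish as the number of sites $n$ grows, with $n\eps\to\infty$. The same limit theorem holds if and only if $\eps\sqrt n\to\infty$. A second transition occurs when $\eps$ is of order $(\log n)/n$: the shock is uniform on an explicit subinterval, which shrinks to the midpoint. As long as this interval is not a point, the fluctuations around a randomly placed viscous shock profile are Brownian.
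\end{abstract}
\maketitle

\section{Introduction}
The asymmetric simple exclusion process with open boundaries (open ASEP) is a basic model of transport between two reservoirs. It is a Markov chain on $\{0,1\}^n$, where $1$ stands for a particle. Particles jump to vacant neighboring sites, to the right at rate $1$ and to the left at rate $q\in[0,1)$. At site $1$ they are created at rate $\alpha>0$ and removed at rate $\gamma\ge0$. At site $n$ they are removed at rate $\beta>0$ and created at rate $\delta\ge0$. The case $q=\gamma=\delta=0$ is open TASEP.

Let $\tau=(\tau_1,\dots,\tau_n)$ have the stationary law. We are interested in the height function
\[
h_n(x):=\sum_{j=1}^{\lfloor x\rfloor}\tau_j,\qquad x\in[0,n].
\]
As usual, we write the rates in terms of $a,b\ge0$ and $c,d\in(-1,0]$:
\begin{equation}\label{eq:rates}
\alpha=\frac{1-q}{(1+a)(1+c)},\quad \gamma=-ac\,\alpha,\quad
\beta=\frac{1-q}{(1+b)(1+d)},\quad \delta=-bd\,\beta.
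\end{equation}
Every choice of rates arises in this way. The model has a maximal current phase ($a,b<1$), a low density phase ($a>b\vee1$) and a high density phase ($b>a\vee1$). For the fluctuations of $h_n$ in these phases see \cite{BW19,WWY}.

This paper concerns the \emph{coexistence line} $a=b>1$. There, a shock separates the densities
\[
\rho_-:=\frac1{1+a}\quad\text{and}\quad\rho_+:=\frac a{1+a}.
\]
We set $s:=\rho_+-\rho_-$ and $\sigma:=\sqrt{\rho_-\rho_+}$. A sharp shock at $y\ge0$ has the height profile
\[
V_y(x):=\rho_-(x\wedge y)+\rho_+(x-y)_+.
\]
The shock was predicted to be uniformly located \cite{SD}. Wang, Weso\l owski and Yang \cite{WWY} proved the corresponding first-order limit when $abcd\,q^l\ne1$ for all integers $l\ge0$. Bryc, Najnudel and Wang \cite{BNW} located the shock at
\[
\tau_n^*:=\text{the first minimizer over $j\in\{0,\dots,n\}$ of }\ \widehat h_n(j):=h_n(j)-j/2.
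\]
For open TASEP they proved that $\tau_n^*/n$ is asymptotically uniform and that $h_n-V_{\tau_n^*}$ has Brownian fluctuations. They expected the same for general open ASEP.

The strongest result we know of is due to Schmid and Yang \cite{SY}. They treat fixed $q$ under \emph{Liggett's condition} $\gamma=q(1-\alpha)$, $\delta=q(1-\beta)$, that is, $c=d=-q$. They prove the fluctuation limit and a product approximation away from the shock. They also show that the total variation distance from the law of $\tau_n^*$ to the uniform law is of order $1/n$. Liggett's condition excludes, for example, the standard model with $q>0$ and $\gamma=\delta=0$.

Our first result covers all rates. Below, $\Rightarrow$ denotes convergence in distribution, $U$ is uniform on $(0,1)$, and $\BB$ is a standard Brownian motion independent of $U$.

\begin{theorem}\label{thm:1}
Fix $a=b>1$, $q\in[0,1)$ and $c,d\in(-1,0]$.
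\begin{enumerate}[(i)]
\item As $n\to\infty$, in $\R\times D[0,1]$,
\begin{equation}\label{eq:FCLT}
\left(\frac{\tau_n^*}n,\left\{\frac{h_n(nt)-V_{\tau_n^*}(nt)}{\sqrt n}\right\}_{t\in[0,1]}\right)\Rightarrow(U,\sigma\BB).
\end{equation}
\item There are $n_0\in\R$, $C<\infty$ and a probability measure $\nu$ on $\{0,1\}^\Z$ such that, for all $0\le k\le n$ and $B\subset\{0,1\}^n$,
\[
\Big|(n+n_0)\,\PP(\tau_n^*=k,\ \tau\in B)-\nu\big\{\omega:(\omega_{j-k})_{j=1}^n\in B\big\}\Big|\le Ce^{-(k\wedge(n-k))/C}.
\]
\item There is $C<\infty$ such that, for all $0\le k\le n$ and $l\ge1$, the law of $(\tau_j)_{j\notin(k-l,k+l]}$ given $\tau_n^*=k$ is within total variation distance $Ce^{-l/C}$ of the product measure with density $\rho_-$ to the left of $k$ and $\rho_+$ to the right.
\end{enumerate}
\end{theorem}

The limit in \cite{BNW} is written as two Brownian motions joined at $U$, which has the same joint law with $U$ as $\sigma\BB$. For $c=d=-q$, parts (i) and (iii) are in \cite[Theorems 1.3 and 1.1]{SY}. Part (ii) describes the entire configuration, including the inside of the shock. Taking $B=\{0,1\}^n$ gives a local limit theorem for $\tau_n^*$ with exponentially small relative error in the bulk. Summing over $k$ gives the total variation bound $O(1/n)$ for all rates.

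Our second result determines how much asymmetry is needed for this picture. Keep $a=b>1$ fixed, let $c,d\in(-1,0]$ depend on $n$ in any way, and assume
\begin{equation}\label{eq:weak}
q=e^{-\eps},\qquad \eps=\eps_n\to0,\qquad n\eps\to\infty,\qquad
\min\left\{\frac12,\frac{\log n}{sn\eps}\right\}\to\kappa\in\left[0,\frac12\right].
\end{equation}
The last condition can always be arranged by passing to a subsequence. The viscous shock and its height profile are
\[
\phi(x):=\frac12+\frac s2\tanh\frac{s\eps x}2,\qquad H_y(x):=\int_0^x\phi(v-y)\dd v.
\]
To center this profile we use a smoothed version of $\tau_n^*$. Put $\ell_n:=\lceil\sqrt{n/\eps}\,\rceil$, and let $\xi_n$ be the least integer $x\in[\ell_n,n-\ell_n]$ with $h_n(x+\ell_n)-h_n(x-\ell_n)\ge\ell_n$. If there is none, set $\xi_n:=n$.

\begin{theorem}\label{thm:2}
Assume \eqref{eq:weak}, and let $U_\kappa:=\kappa+(1-2\kappa)U$.
\begin{enumerate}[(i)]
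\item We have $\tau_n^*/n\Rightarrow U_\kappa$.
\item If $\kappa<1/2$, then in $\R\times D[0,1]$,
\[
\left(\frac{\xi_n}n,\left\{\frac{h_n(nt)-H_{\xi_n}(nt)}{\sqrt n}\right\}_{t\in[0,1]}\right)\Rightarrow(U_\kappa,\sigma\BB).
\]
\item The convergence \eqref{eq:FCLT} holds if and only if $\eps\sqrt n\to\infty$.
\end{enumerate}
\end{theorem}

For example, take $\eps=A(\log n)/(sn)$. If $A>2$, the limiting shock location is uniform on $[1/A,1-1/A]$. If $A\le2$, it is $1/2$. When $\kappa=1/2$ we determine the location only, and make no claim about the fluctuations.

The proofs in \cite{BNW,SY} use the two-layer representations of \cite{BZ,Bryc}. Ours start from an identity that removes one site: the stationary measure is a combination of two terms, each a Bernoulli site followed by a shorter stationary system, with left parameter $a$ in one term and $aq$ in the other. Iterating it produces the configuration from a hidden Markov chain on the levels $a,aq,aq^2,\dots$. The transition probabilities are given by stationary currents, which we control by monotonicity. Under weak asymmetry the chain needs about $\log(1/\eps)/(s\eps)$ sites on each side of the shock, and this explains the value of $\kappa$.

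Several ingredients have precedents. Recursions and monotonicity in the system size go back to Liggett \cite{Lig}. When $abq^k=1$, the same levels appear in finite-dimensional matrix representations and in mixtures of Bernoulli shock measures \cite{MS,JM,Sch}. Nestoridi and Schmid \cite{NS} combined such mixtures with monotonicity to study weak asymmetry off the coexistence line. The profile $\phi$ appears in the weakly asymmetric limit of the shock on $\Z$ in \cite{DLS}. The cost of shifting it on an interval was studied in \cite{BP} for the macroscopic large deviation functional.

\emph{Here is the plan of the paper.} Section \ref{sec:rep} proves the one-site identity. Section \ref{sec:dec} uses it to decompose the stationary measure at the shock. Section \ref{sec:aux} proves a functional central limit theorem for a homogeneous version of the hidden chain. Section \ref{sec:proof} contains the proofs of the two theorems.

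\section{One-site representation}\label{sec:rep}
In this section $a,b\ge0$ are arbitrary. Write $\mu_n^{a,b}$ for the stationary measure, with $\mu_0^{a,b}$ the unit mass on the empty word. Whenever $a$ or $b$ is changed, $q,c,d$ stay the same. We write $\Ber(\rho)$ for the Bernoulli law with mean $\rho$, and $\|\cdot\|$ for total variation distance. Set $\lambda(v):=2+v+1/v$, and define the normalized current by
\begin{equation}\label{eq:J}
(1-q)J_n(a,b):=\EE\big[\alpha(1-\tau_1)-\gamma\tau_1\big]=\EE\big[\beta\tau_n-\delta(1-\tau_n)\big].
\end{equation}
We use four standard facts.
\begin{enumerate}[(F1)]
\item The reflection $\tau\mapsto(1-\tau_n,\dots,1-\tau_1)$ exchanges $(a,c)$ with $(b,d)$ and preserves the current.
\item If $ab=1$, then $\mu_n^{a,b}=\Ber(1/(1+a))^{\otimes n}$ and $J_n(a,b)=1/\lambda(a)=1/\lambda(b)$.
\item The measure $\mu_n^{a,b}$ is stochastically decreasing in $a$ and increasing in $b$. The current $J_n(a,b)$ is nonincreasing in each argument.
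\item If $n\ge2$ and $abcd\,q^{n-1}<1$, then $J_n(a,b)>0$.
\end{enumerate}
Fact (F3) follows from the basic coupling, \eqref{eq:rates} and \eqref{eq:J}. Fact (F4) is clear if $q\gamma\delta=0$, since some bond can then be crossed only to the right. Otherwise the chain violates Kolmogorov's criterion, so its entropy production $-(1-q)J_n\log(abcd\,q^{n-1})$ is strictly positive.

\begin{theorem}\label{thm:rep}
For $a>0$, $b\ge0$ and $n\ge1$, with $p=\lambda(a)J_n(a,b)$,
\begin{equation}\label{eq:rep}
\mu_n^{a,b}=p\,\Ber\Big(\frac1{1+a}\Big)\otimes\mu_{n-1}^{a,b}+(1-p)\,\Ber\Big(\frac1{1-ac}\Big)\otimes\mu_{n-1}^{aq,b}.
\end{equation}
In general $p$ need not lie in $[0,1]$.
\end{theorem}
\begin{proof}
We recall the matrix product ansatz \cite{DEHP} in the parameters \eqref{eq:rates}. Suppose that
\begin{equation}\label{eq:DEHP}
\mathbf d\mathbf e-q\,\mathbf e\mathbf d=1-q,\qquad
\langle W|(\mathbf e+ac\,\mathbf d-a-c)=0,\qquad
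(\mathbf d+bd\,\mathbf e-b-d)|V\rangle=0.
\end{equation}
Then the weights $\langle W|\prod_{j=1}^n(1+\tau_j\mathbf d+(1-\tau_j)\mathbf e)|V\rangle$ solve the stationarity equations. They therefore form a multiple, possibly zero, of $\mu_n^{a,b}$. For $ab<1$ there is a solution of \eqref{eq:DEHP}, with tridiagonal matrices and finitely supported vectors, for which this multiple is nonzero \cite{USW,BWes}.

Take this solution and put $\langle W'|:=\langle W|(a\mathbf d-1)$. The first relation in \eqref{eq:DEHP} gives
\[
(a\mathbf d-1)(\mathbf e+aqc\,\mathbf d-aq-c)=(\mathbf e+ac\,\mathbf d-a-c)(aq\,\mathbf d-1).
\]
Hence $\langle W'|$ satisfies the left boundary relation with $aq$ in place of $a$. Moreover,
\[
\langle W|(1+\mathbf d)=\frac{1+a}a\langle W|+\frac1a\langle W'|,\qquad
\langle W|(1+\mathbf e)=(1+a)\langle W|-c\langle W'|.
\]
So $\mu_n^{a,b}$ is a linear combination of the two probability measures in \eqref{eq:rep}, and the coefficients sum to one. The function $\alpha(1-\tau_1)-\gamma\tau_1$ has mean $(1-q)/\lambda(a)$ under the first measure and mean zero under the second. This identifies $p$.

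We have proved \eqref{eq:rep} for $ab<1$. Both sides are rational functions of the parameters, without poles in the stated range, so the identity holds throughout that range.
\end{proof}

Computing the current at the right boundary in \eqref{eq:rep} gives, for $m\ge1$,
\begin{equation}\label{eq:Jdiff}
J_{m+1}(a,b)-J_m(a,b)=\big(1-\lambda(a)J_{m+1}(a,b)\big)\big(J_m(aq,b)-J_m(a,b)\big).
\end{equation}
Equivalently,
\begin{equation}\label{eq:Jprod}
\big(1-\lambda(a)J_{m+1}(a,b)\big)J_m(aq,b)=\big(1-\lambda(a)J_m(a,b)\big)J_{m+1}(a,b).
\end{equation}
By (F1), each of \eqref{eq:rep}, \eqref{eq:Jdiff} and \eqref{eq:Jprod} has a reflected form, in which the last site is removed and $b$ is replaced by $bq$.

\section{A decomposition at the shock}\label{sec:dec}
From now on $a=b>1$. Let $M$ be the least integer $M\ge2$ with $a^2q^{M-1}<1$, and put
\[
r(v):=\frac{\lambda(v)}{\lambda(a)},\qquad u_m(v):=\lambda(a)J_m(v,a).
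\]
Thus the coefficient $p$ for $\mu_m^{v,a}$ is $r(v)u_m(v)$, and $r(v)<1$ for $1/a<v<a$. By (F2)--(F4), $u_m$ is nonincreasing, $u_m(1/a)=1$, and $u_m(v)>0$ for $v\le a$ and $m\ge M$. Iterating the reflected form of \eqref{eq:rep} gives
\begin{equation}\label{eq:TV}
\big\|\mu_m^{v,a}-\mu_l^{v,a}\otimes\Ber(\rho_+)^{\otimes(m-l)}\big\|\le\sum_{j=l+1}^m|1-u_j(v)|,\qquad 0\le l\le m.
\end{equation}

In this section, constants $C$ may depend on $a,c,d,q$ and may change from line to line. The limiting value of the current is classical \cite{USW}. We include a proof that needs no genericity assumption.

\begin{lemma}\label{lem:current}
For $v\in[1/a,a]$, the sequence $u_m(v)$ is nondecreasing in $m$ and tends to $1$. Moreover, $|1-u_m(aq)|\le Ce^{-m/C}$.
\end{lemma}
\begin{proof}
By \eqref{eq:Jdiff}, (F2) and (F3), $J_m(v,w)$ is nondecreasing in $m$ if $vw\ge1$ and nonincreasing if $vw\le1$. For $v=0$ this follows by continuity. Let $J(v,w)$ be the limit. Then \eqref{eq:Jdiff} shows that, for $v>0$,
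\begin{equation}\label{eq:alt}
J(v,w)=1/\lambda(v)\qquad\text{or}\qquad J(vq,w)=J(v,w).
\end{equation}

We claim that $J(w,w)=1/\lambda(w)$ for $w\ge1$. The upper bound follows from (F2) and (F3). Suppose it is strict. Since $\lambda\le\lambda(w)$ on $[1/w,w]$, repeated use of \eqref{eq:alt} gives $J(wq^k,w)=J(w,w)$ for the first $k$ with $wq^k<1/w$. But $J(wq^k,w)\ge J(1/w,w)=1/\lambda(w)$, a contradiction. The claim and (F3) give the first assertion.

Next put $a':=aq\vee1<a$. By continuity we can choose $v\in(0,1/a)$ so close to $1/a$ that $J_1(v,a)<1/\lambda(a')$. Then
\[
J(v,a)\le J_1(v,a)<J(a',a')\le J(v,aq).
\]
The reflected form of \eqref{eq:alt} forces $J(v,a)=1/\lambda(a)$. Since $\lambda(v)\ne\lambda(a)$, \eqref{eq:alt} gives $J(vq,a)=1/\lambda(a)$. As $vq\le aq\le a$, also $J(aq,a)=1/\lambda(a)$. Finally, by the reflected form of \eqref{eq:Jprod}, for $m\ge M$,
\[
1-u_{m+1}(aq)=\frac{J_{m+1}(aq,a)}{J_m(aq,aq)}\big(1-u_m(aq)\big).
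\]
The ratio has a limit in $[0,\lambda(a')/\lambda(a)]\subset[0,1)$.
\end{proof}

For $v=aq$, and for $1/a\le v\le aq$, we may therefore define
\[
z_m(v):=\prod_{j>m}u_j(v)\in(0,\infty),\qquad m\ge M.
\]
In the second case $z_m(aq)\le z_m(v)\le1$. For $n>M$, introduce the probability measures
\begin{align*}
P_y&:=\Ber(\rho_-)^{\otimes(y-1)}\otimes\Ber\Big(\frac1{1-ac}\Big)\otimes\mu_{n-y}^{aq,a},\qquad 1\le y\le n-M,\\
P_{n-M+1}&:=\Ber(\rho_-)^{\otimes(n-M)}\otimes\mu_M^{a,a}.
\end{align*}

\begin{proposition}\label{prop:dec}
For $n>M$,
\begin{equation}\label{eq:dec}
\mu_n^{a,a}=\frac1{N_n}\sum_{y=1}^{n-M+1}w_yP_y,\qquad N_n:=\sum_yw_y,
\end{equation}
where $w_y=z_{n-y}(aq)$ for $y\le n-M$, and $w_{n-M+1}$ is a positive number that does not depend on $n$.
\end{proposition}
\begin{proof}
Put $p_m:=u_m(a)\le1$. If $p_m=1$, then \eqref{eq:Jdiff} gives $p_{m-1}=\dots=p_1=1$. Then \eqref{eq:rep} and its reflection give $\Ber(\rho_-)=\mu_1^{a,a}=\Ber(\rho_+)$, which is false. Hence $0<p_m<1$ for $m\ge M$.

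Apply \eqref{eq:rep} repeatedly to its first term, until $M$ sites remain. For $M\le m<n$, the coefficient of $P_{n-m}$ is
\begin{equation}\label{eq:pi}
\pi_m:=p_n\cdots p_{m+2}(1-p_{m+1}).
\end{equation}
By \eqref{eq:Jprod}, $\pi_{m-1}=u_m(aq)\pi_m$, so $\pi_m$ is proportional to $z_m(aq)$. The coefficient of $P_{n-M+1}$ is $\pi_Mp_{M+1}/(1-p_{M+1})$.
\end{proof}

\section{An auxiliary result for a chain of levels}\label{sec:aux}
In this section we assume \eqref{eq:weak}, $n$ is large, and constants depend on $a$ only. Set
\[
K:=\frac{2\log a}\eps,\qquad L:=\lfloor K\rfloor,\qquad a_k:=ae^{-\eps k},\qquad r_k:=r(a_k).
\]
Then $M=L+2=o(n)$ and $1/a\le a_L<1/(aq)$. For real $k\in(0,K)$, put $\bar k:=k\wedge(K-k)$ and $g(k):=1/(1-r_k)$. The function $x\mapsto1-r(ae^{-x})$ is smooth, concave and symmetric on $[0,2\log a]$. It vanishes at the endpoints and has slope $s$ at $0$. Therefore
\begin{equation}\label{eq:g}
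\frac1{s\eps\bar k}\le g(k)\le\frac1{s\eps\bar k}+C,\qquad\text{and in particular}\quad g(k)\le\frac C{\eps\bar k}.
\end{equation}

We define a random sequence $\eta=(\eta_j)_{j\in\Z}$, which we call the \emph{homogeneous model}. The variables $\eta_j$, $j\le0$, are independent, with law $\Ber(\rho_-)$ for $j<0$ and $\Ber(1/(1-ac))$ for $j=0$. The sites $1,2,\dots$ are then filled in order, starting at level $1$. At a level $k<L$ we do one of two things:
\begin{itemize}
\item with probability $r_k$, draw the next site from $\Ber(1/(1+a_k))$ and stay at level $k$;
\item otherwise, draw it from $\Ber(1/(1-a_kc))$ and move to level $k+1$.
\end{itemize}
Once level $L$ is reached, all later sites are independent with law $\Ber(\rho_+)$.

Let $G_k$ be the number of sites filled at level $k$, for $1\le k<L$. These variables are independent and geometric, with means $g(k)$. Put $S_k:=G_1+\dots+G_{k-1}$ and $T:=S_L$.

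\begin{lemma}\label{lem:aux}
There is a random variable $\Theta$, a function of $(G_k)$, with the following properties.
\begin{enumerate}[(i)]
\item Both $\Theta$ and $T-\Theta$ equal $\log(1/\eps)/(s\eps)+O_\PP(1/\eps)$. In particular, if $\kappa<1/2$, then $\Theta/n\to\kappa$ and $T/n\to2\kappa$ in probability.
\item For every sequence of integers $y_n$, in $D[0,1]$,
\[
\Big\{\frac1{\sqrt n}\Big(\sum_{j=1}^{\lfloor nt\rfloor}\eta_{j-y_n}-H_{y_n+\Theta}(nt)\Big)\Big\}_{t\in[0,1]}\Rightarrow\sigma\BB.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
A site filled at level $k$ has conditional mean $f(a_k)$ given the past, where
\[
f(v):=\frac{r(v)}{1+v}+\frac{1-r(v)}{1-vc}=\frac{1-(1+v)(1+c)/\lambda(a)}{1-vc}.
\]
This is a M\"obius function with $f(a)=\rho_-$ and $f(1/a)=\rho_+$. Hence
\[
\frac{f(v)-\rho_-}{\rho_+-f(v)}=\Lambda\,\frac{a-v}{v-1/a},\qquad \Lambda:=\frac{1-c/a}{1-ac}\in[1/a,1].
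\]
On the other hand, $(\phi(x)-\rho_-)/(\rho_+-\phi(x))=e^{s\eps x}$. It follows that
\[
f(a_k)=\phi(\chi(k)),\qquad\text{where}\quad\chi(k):=\frac1{s\eps}\log\Big(\Lambda\,\frac{a-a_k}{a_k-1/a}\Big).
\]
We have $1-r(v)=(a-v)(v-1/a)/(v\lambda(a))$ and $a-1/a=s\lambda(a)$. Differentiation therefore gives
\[
\chi'(k)=g(k).
\]

Let $k_*:=\lfloor K/2\rfloor$ and $\Theta:=S_{k_*}-\chi(k_*)$. For $1\le k<L$, the mean of $S_k-S_{k_*}$ is a Riemann sum for $\int_{k_*}^kg=\chi(k)-\chi(k_*)$. Since $g$ is monotone on each side of $K/2$, the error is at most $C/(\eps\bar k)$. Since $\operatorname{Var}G_i\le g(i)^2$, the variance is at most $C/(\eps^2\bar k)$ by \eqref{eq:g}. Thus
\begin{equation}\label{eq:Sk}
\EE|S_k-\Theta-\chi(k)|\le\frac C{\eps\sqrt{\bar k}},\qquad 1\le k<L.
\end{equation}
Both $-\chi(1)$ and $\chi(L-1)$ equal $(\log(1/\eps)+O(1))/(s\eps)$. Also $S_1=0$ and $\EE G_{L-1}\le C/\eps$. This proves the first statement in (i). For the second, note that $\log(1/\eps)\le\log n$, and that $\log(1/\eps)\sim\log n$ if $\kappa>0$.

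For (ii), put $f_0:=\rho_-$, $f_L:=\rho_+$ and $f_k:=f(a_k)$ for $1\le k<L$. Then $0<f_k-f_{k-1}\le C\eps$. Define $F$ on $\R$ to be $\rho_-$ on $(-\infty,0]$, $f_k$ on $(S_k,S_{k+1}]$, and $\rho_+$ on $(T,\infty)$. Computing the area between two monotone graphs by horizontal slices gives
\[
\int_\R|F(x)-\phi(x-\Theta)|\dd x=\sum_{k=1}^L\int_{f_{k-1}}^{f_k}|S_k-\Theta-\phi^{-1}(\rho)|\dd\rho.
\]
For $2\le k<L$, the value $\phi^{-1}(\rho)$ lies in $[\chi(k-1),\chi(k)]$, an interval of length at most $C/(\eps\bar k)$. By \eqref{eq:Sk}, the $k$th term has mean at most $C/\sqrt{\bar k}$. The term $k=1$ has bounded mean, by \eqref{eq:Sk} and
\[
\int_{\rho_-}^{f_1}\big(\chi(1)-\phi^{-1}(\rho)\big)\dd\rho=\int_{-\infty}^{\chi(1)}(\phi(x)-\rho_-)\dd x\le\eps^{-1}e^{s\eps\chi(1)}\le C.
\]
The term $k=L$ is bounded in the same way, using $\chi(L-1)$ and $\EE G_{L-1}\le C/\eps$. Hence
\begin{equation}\label{eq:L1}
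\EE\int_\R|F(x)-\phi(x-\Theta)|\dd x\le C\eps^{-1/2}=o(\sqrt n).
\end{equation}

Apart from $j=0$, the variables $\eta_j-F(j)$ are bounded martingale differences for the filtration that records both sites and levels. Their conditional variances are $F(j)(1-F(j))$. Since $\int_\R|\phi(1-\phi)-\sigma^2|=s/\eps$, \eqref{eq:L1} gives
\[
\sum_{j\in\Z}\big|F(j)(1-F(j))-\sigma^2\big|=O_\PP(1/\eps)=o_\PP(n).
\]
By the martingale functional central limit theorem \cite[Theorem 18.2]{Bil}, the process $n^{-1/2}\sum_{j=1}^{\lfloor nt\rfloor}(\eta_{j-y_n}-F(j-y_n))$ converges to $\sigma\BB$. As $F(j)=\int_{j-1}^jF$, \eqref{eq:L1} lets us replace the centering by $H_{y_n+\Theta}(nt)$.
\end{proof}

\section{Proof of the main results}\label{sec:proof}
The argument has four parts.
\begin{enumerate}[(i)]
\item Theorem \ref{thm:1} is deduced from Proposition \ref{prop:dec}.
\item Under \eqref{eq:weak}, the stationary configuration is generated by a Doob transform of the homogeneous model. For $\kappa<1/2$, its effect is essentially to restrict the position of the first change of level (Proposition \ref{prop:couple}).
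\item For $\kappa=1/2$, an estimate on the current places the shock at the midpoint (Proposition \ref{prop:mid}).
\item These two propositions and Lemma \ref{lem:aux} give Theorem \ref{thm:2}.
\end{enumerate}

\subsection{Proof of Theorem \ref{thm:1}}
Here all parameters are fixed, and it suffices to consider large $n$. As in \cite{BNW,SY}, we compare $\tau_n^*$ with an auxiliary location, which for us is the index $y$ in \eqref{eq:dec}. By Lemma \ref{lem:current}, for some $n_0\in\R$,
\begin{equation}\label{eq:w}
1/C\le w_y\le C,\qquad |w_y-1|\le Ce^{-(n-y)/C},\qquad |N_n-n-n_0|\le Ce^{-n/C}.
\end{equation}
Lemma \ref{lem:current} and \eqref{eq:TV} also give the following property.
\begin{itemize}
\item[(P)] For $l\ge M$, the law $P_y$ is within distance $Ce^{-l/C}$ of a law with three independent blocks of sites: $[1,y)$ with product law of density $\rho_-$, then $[y,y+l]$, then $(y+l,n]$ with product law of density $\rho_+$.
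\end{itemize}
Using (P) with $l=\lfloor s|j-y|/4\rfloor$ and Hoeffding's inequality, we obtain
\begin{equation}\label{eq:tail}
P_y(\tau_n^*=j)\le P_y\big(\widehat h_n(j)\le\widehat h_n(y)\big)\le Ce^{-|j-y|/C},\qquad 0\le j\le n.
\end{equation}
In particular, $\PP(\tau_n^*=k)\le C/n$ for all $k$.

\emph{Part (ii).} By \eqref{eq:TV}, the laws $\mu_m^{aq,a}\otimes\Ber(\rho_+)^{\otimes\infty}$ converge in total variation, exponentially fast, to a law $\mu_\infty$. (Half-line limits of this kind are studied in \cite{Lig,Yang}.) Let $\omega\in\{0,1\}^\Z$ consist of three independent pieces: a product of $\Ber(\rho_-)$ on $j<0$, one $\Ber(1/(1-ac))$ site at $0$, and $\mu_\infty$ on $j>0$. Let $\zeta$ be the first global minimizer of the two-sided walk with steps $\omega_j-1/2$. The proof of \eqref{eq:tail} shows that $\zeta$ exists and has exponential tails. Define $\nu$ as the law of $(\omega_{j+\zeta})_{j\in\Z}$.

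Put $D:=k\wedge(n-k)$. Since $n\PP(\tau_n^*=k)\le C$, we may assume $D\ge2M$. We have
\[
N_n\PP(\tau_n^*=k,\ \tau\in B)=\sum_yw_yP_y(\tau_n^*=k,\ \tau\in B).
\]
By \eqref{eq:tail}, the terms with $|y-k|>D/2$ contribute at most $Ce^{-D/C}$. In each remaining term, at a cost of $Ce^{-D/C}$, we can replace $w_y$ by $1$ and $P_y$ by the law of $(\omega_{j-y})_{j=1}^n$. For that configuration, $\tau_n^*=y+\zeta$ whenever $|\zeta|\le D/2$. So, up to an error $Ce^{-D/C}$, the sum equals
\[
\sum_{y\in\Z}\PP\big(\zeta=k-y,\ (\omega_{j-y})_{j=1}^n\in B\big)=\PP\big((\omega_{j-k+\zeta})_{j=1}^n\in B\big).
\]
Together with \eqref{eq:w}, this proves (ii).

\emph{Part (iii).} We first show that
\begin{equation}\label{eq:lower}
\PP(\tau_n^*=k)\ge1/(Cn),\qquad 0\le k\le n.
\end{equation}
It suffices to bound $P_y(\tau_n^*=k)$ from below for $y=(k+1)\wedge(n-M+1)$. The first $y-1$ sites are independent of the others. As $\rho_-<1/2$, with probability bounded below they satisfy $\widehat h_n(j)>\widehat h_n(y-1)$ for all $j<y-1$.

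If $n-k\le2M$, only boundedly many sites remain. With probability bounded below they are empty up to $k$ and occupied after $k$, and then $\tau_n^*=k$.

If $n-k>2M$, let $i<M$ be the least integer with $aq^i\le1/a$. For $1\le j<i$ and $m\ge M$, both terms of \eqref{eq:rep} for $\mu_m^{aq^j,a}$ are nonnegative, and the second has coefficient at least $1-r(aq^j)>0$. Thus $P_y$ has a mixture component, with weight bounded below, in which the sites $k+1,\dots,k+i$ are occupied and the later ones have law $\mu_{n-k-i}^{aq^i,a}$. By (F2) and (F3), this law dominates the product measure of density $\rho_+>1/2$. So $\widehat h_n(j)\ge\widehat h_n(k)$ for all $j\ge k$, with probability bounded below. This proves \eqref{eq:lower}.

We may now assume $l\ge2M$. Let $Q$ be the product measure in (iii), and let $B$ be an event depending only on sites outside $(k-l,k+l]$. Let $A$ be the event that $k$ is the first minimizer of $\widehat h_n$ on $[k-l,k+l]\cap[0,n]$. It depends only on sites inside $(k-l,k+l]$. If $|y-k|\le l/2$, then by \eqref{eq:tail} the events $A$ and $\{\tau_n^*=k\}$ differ by $P_y$-probability at most $Ce^{-l/C}$. Property (P) then gives
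\[
\big|P_y(\tau_n^*=k,\ B)-P_y(\tau_n^*=k)Q(B)\big|\le Ce^{-l/C}.
\]
For the other values of $y$, the left side is at most $Ce^{-|y-k|/C}$. Sum over $y$ with the weights $w_y/N_n$, divide by $\PP(\tau_n^*=k)$, and use \eqref{eq:lower}. This proves (iii).

\emph{Part (i).} By (ii), $\tau_n^*/n\Rightarrow U$. Let $0\le k_n\le n$ be arbitrary and apply (iii) with $l=\lceil n^{1/4}\rceil$. The omitted sites contribute $o(\sqrt n)$, and $\Ber(\rho_-)$ and $\Ber(\rho_+)$ both have variance $\sigma^2$. By the invariance principle for bounded independent variables, the process in \eqref{eq:FCLT}, conditioned on $\tau_n^*=k_n$, converges to $\sigma\BB$. The limit does not depend on $(k_n)$, so \eqref{eq:FCLT} follows.\qed

\subsection{Comparison with the homogeneous model}
For the rest of the paper we assume \eqref{eq:weak} and use the notation of Section \ref{sec:aux}. Constants again depend on $a$ only. We will not use the $q$-dependent constants of Section \ref{sec:dec}.

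By Theorem \ref{thm:rep}, we can sample $\tau$ together with levels $k_0=0,k_1,k_2,\dots$ as follows. Suppose $k_x=k$. With probability $r_ku_{n-x}(a_k)$, draw $\tau_{x+1}$ from $\Ber(1/(1+a_k))$ and set $k_{x+1}=k$. Otherwise draw it from $\Ber(1/(1-a_kc))$ and set $k_{x+1}=k+1$. Stop at
\[
x_*:=\min\{x:k_x=L\}\wedge(n-M),
\]
and keep the level constant afterwards. If the final level is $k$, fill the remaining sites using $\mu_{n-x_*}^{a_k,a}$. All probabilities used lie in $[0,1]$, because $a_k\in[1/a,a]$ and $n-x\ge M$.

Let $v\in[1/(aq),aq]$. Identity \eqref{eq:Jprod} reads
\[
\big(1-r(v)u_{j+1}(v)\big)u_j(vq)=\big(1-r(v)u_j(v)\big)u_{j+1}(v).
\]
Multiply over $j\ge m$ and use $u_j(v)\to1$. For $m>M$ this gives the second of the identities
\begin{equation}\label{eq:doob}
r(v)u_m(v)=r(v)\frac{z_{m-1}(v)}{z_m(v)},\qquad
1-r(v)u_m(v)=(1-r(v))\frac{z_{m-1}(vq)}{z_m(v)}.
\end{equation}
The first holds by the definition of $z_m$. Adding them,
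\begin{equation}\label{eq:harm}
z_m(v)=r(v)z_{m-1}(v)+(1-r(v))z_{m-1}(vq).
\end{equation}
For $v=1/(aq)$ we have $r(v)=r_1$ and $z_m(vq)=1$, so $1-z_m(v)\le r_1^{m-M}$. Since $a_L<1/(aq)$, monotonicity gives
\begin{equation}\label{eq:zL}
0\le1-z_m(a_L)\le r_1^{m-M},\qquad m\ge M.
\end{equation}

Let $\widetilde\PP$ be the law of the shifted homogeneous model $(\eta_{j-Y})_{j=1}^n$ and its levels, where $Y$ is uniform on $\{1,\dots,n\}$ and independent of the model. In the stationary model, the first change of level occurs at $y\le n-M$ with probability $z_{n-y}(aq)/N_n$, by Proposition \ref{prop:dec}. The factors in \eqref{eq:doob} then telescope. Hence, on trajectories of sites and levels stopped at $x_*$ with final level $k\ge1$,
\begin{equation}\label{eq:RN}
\frac{\mathrm d\PP}{\mathrm d\widetilde\PP}=\frac n{N_n}\,z_{n-x_*}(a_k)\le\frac n{N_n}.
\end{equation}

\begin{proposition}\label{prop:couple}
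Let $\kappa<1/2$. Let $Y'$ be uniform on $\{1,\dots,\lfloor(1-2\kappa)n\rfloor\}$ and independent of the homogeneous model. There is a coupling such that
\[
\sum_{j=1}^n|\tau_j-\eta_{j-Y'}|=O_\PP(\log n).
\]
\end{proposition}
\begin{proof}
Let $\calG:=\{k_{x_*}=L\}$. Under $\widetilde\PP$ this is the event $\{Y+T\le n-M\}$.

We first treat the sites after $x_*$ on $\calG$. By (F2) and (F3), $\mu_m^{a_L,a}$ lies stochastically between the product measures of densities $1/(1+a_L)=\rho_+-O(\eps)$ and $\rho_+$. Put $l:=M+\lceil g(1)\log n\rceil$. By \eqref{eq:TV} and \eqref{eq:zL}, its density at each site beyond $l$ differs from $\rho_+$ by at most $-\log z_l(a_L)\le2/n$. So, for $m\le n$, a monotone coupling with $\Ber(\rho_+)^{\otimes m}$ has at most $Cl\eps+2=O(\log n)$ discrepancies in expectation. At this cost, we may replace the sites after $x_*$ on $\calG$ by independent $\Ber(\rho_+)$ variables.

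By \eqref{eq:zL},
\begin{equation}\label{eq:zerr}
\widetilde\EE\big[(1-z_{n-x_*}(a_L))\mathbf 1_\calG\big]\le g(1)/n\to0.
\end{equation}
By Lemma \ref{lem:aux}(i), $\calG$ differs from $\{Y\le(1-2\kappa)n\}$ by an event of vanishing $\widetilde\PP$-probability. Thus \eqref{eq:RN} gives
\begin{equation}\label{eq:PG}
\PP(\calG)=\frac n{N_n}\big(1-2\kappa+o(1)\big).
\end{equation}
In particular, $n/N_n$ is bounded along our sequence.

We now use reflection to show that $\PP(\calG)\to1$. Let $\Gamma:=h_n(n)/n-1/2$. Integrating the tails of $\phi$ shows that
\begin{equation}\label{eq:HV}
|H_y(x)-V_y(x)|\le(\log2)/\eps,\qquad x,y\ge0.
\end{equation}
By Lemma \ref{lem:aux}, under $\widetilde\PP$ we therefore have
\[
\Gamma=s\Big(\frac12-\min\Big\{\frac Yn+\kappa,1\Big\}\Big)+o(1)\quad\text{in }L^1.
\]
The main term has integral $o(1)$ over $\{Y\le(1-2\kappa)n\}$. On the complement it is at most $-s(1/2-\kappa)$.

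We transfer this to $\PP$ using the bounded density \eqref{eq:RN}. With \eqref{eq:zerr} and the replacement above, we get $\EE[\Gamma\mathbf 1_\calG]=o(1)$. On $\calG^c$ only $M=o(n)$ sites follow $x_*$, so they can be ignored. Trajectories that stay at level $0$ are not covered by \eqref{eq:RN}, but on them $\Gamma$ has conditional mean $-s/2+o(1)$. Altogether,
\[
\EE\Gamma\le-s(1/2-\kappa)\,\PP(\calG^c)+o(1).
\]
The reflected system also satisfies \eqref{eq:weak}, and reflection changes the sign of $\Gamma$. The same inequality for that system gives $\EE\Gamma\ge-o(1)$. Hence $\PP(\calG)\to1$.

Now \eqref{eq:PG} gives $N_n/n\to1-2\kappa$. By \eqref{eq:zerr}, the density \eqref{eq:RN} restricted to $\calG$ differs from $(1-2\kappa)^{-1}\mathbf 1_{\{Y\le(1-2\kappa)n\}}$ by $o(1)$ in $L^1(\widetilde\PP)$. So, after the replacement, the law of $\tau$ is within total variation distance $o(1)$ of the law of $(\eta_{j-Y'})_{j=1}^n$.
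\end{proof}

\subsection{Convergence to the midpoint}
\begin{proposition}\label{prop:mid}
If $\kappa=1/2$, then $\sup_x|h_n(x)-V_{n/2}(x)|=o_\PP(n)$. Consequently $\tau_n^*/n\to1/2$ in probability.
\end{proposition}
\begin{proof}
Fix $\iota\in(0,1/8)$, and put
\[
\theta:=e^{-(1/2-2\iota)sn\eps},\qquad\Delta:=1-u_n(a).
\]
Since $n\eps\to\infty$ and $sn\eps\le(2+o(1))\log n$, we have $\theta\to0$ and $n\theta\ge n^{\iota}$ for large $n$. We first prove that, for large $n$,
\begin{equation}\label{eq:Delta}
\Delta\le2\theta/\iota.
\end{equation}

Let $T':=T+G$, where $G$ is an independent copy of $G_1$. The probabilities $\PP(G_k+\dots+G_{L-1}+G\le m-M)$ satisfy the recursion \eqref{eq:harm} with $v=a_k$. They vanish at $m=M$, and at $k=L$ they are at most $z_m(a_L)$ by \eqref{eq:zL}. By induction on $m$,
\[
z_m(aq)\ge\PP(T'\le m-M).
\]
We have $\EE(1+\theta)^{-G_k}=1/(1+\theta g(k))$. So \eqref{eq:g} gives
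\begin{align*}
-\log\EE(1+\theta)^{-T'}&\le\frac{C\theta}\eps+2\int_0^L\log\Big(1+\frac\theta{s\eps x}\Big)\dd x\\
&\le\frac{2\theta}{s\eps}\Big(\log\frac1\theta+C\Big)=(1-4\iota+o(1))\,n\theta.
\end{align*}
Take $m:=\lfloor(1-\iota)n\rfloor-1$, so that $m-M=(1-\iota+o(1))n$. For large $n$,
\[
z_m(aq)\ge\EE(1+\theta)^{-T'}-(1+\theta)^{-(m-M)}\ge e^{-n\theta}.
\]
In \eqref{eq:pi}, $p_j$ is nondecreasing in $j$, and $\pi_{n-1}=1-p_n=\Delta$. Therefore
\[
\Delta e^{-n\theta}\le\Delta\,\frac{z_m(aq)}{z_{n-1}(aq)}=\pi_m\le(1-\Delta)^{n-m-1}\le e^{-\iota n\Delta}.
\]
Either $\Delta\le1/n$, or this gives $\iota n\Delta\le n\theta+\log n$. In both cases \eqref{eq:Delta} follows.

Next we bound the level. Given the trajectory up to $x\wedge x_*$, the remaining sites are stationary with left parameter $a_{k_x}$. Computing the current at the right boundary gives
\[
\EE\big[1-u_{n-(x\wedge x_*)}(a_{k_x})\big]=\Delta,
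\]
and the integrand is nonnegative. By \eqref{eq:g}, the probability of leaving level $k$ satisfies
\[
1-r_ku_{n-x}(a_k)\le s\eps k+1-u_{n-x}(a_k).
\]
Hence $\EE k_{x+1}\le(1+s\eps)\EE k_x+\Delta$. For $x:=\lfloor(1/2-3\iota)n\rfloor$, this and \eqref{eq:Delta} give
\[
s\eps\,\EE k_x\le\Delta e^{s\eps x}\le\frac2\iota e^{-\iota sn\eps}\to0.
\]

For $j\le x$, the sampling rule gives
\[
\EE\tau_j\le\rho_-+C\eps\,\EE k_{j-1}+\EE(k_j-k_{j-1}).
\]
The second term also covers the event $k_{j-1}=L$, because $\eps L$ is bounded below. Summing over $j$, we get $\EE h_n(x)\le\rho_-x+o(n)$. By (F2) and (F3), $\tau$ dominates an independent $\Ber(\rho_-)$ sequence. In a monotone coupling, the two therefore differ at $o_\PP(n)$ of the first $x$ sites.

By reflection, the last $x$ sites differ from an independent $\Ber(\rho_+)$ sequence at $o_\PP(n)$ places. At most $6\iota n+2$ sites remain, and $\iota$ is arbitrary. This proves the first assertion. The second follows because $V_{n/2}(j)-j/2$ equals $\frac s2|j-n/2|$ plus a constant.
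\end{proof}

\subsection{Proof of Theorem \ref{thm:2}}
If $\kappa=1/2$, Proposition \ref{prop:mid} proves (i). It also proves (iii), since then \eqref{eq:FCLT} fails and $\eps\sqrt n\to0$. Assume now that $\kappa<1/2$.

In the coupling of Proposition \ref{prop:couple}, set $X:=Y'+\Theta$ and $R:=h_n-H_X$. Applying Lemma \ref{lem:aux} conditionally on $Y'$ gives
\begin{equation}\label{eq:X}
\big(X/n,\ \{n^{-1/2}R(nt)\}_{t\in[0,1]}\big)\Rightarrow(U_\kappa,\sigma\BB).
\end{equation}
In particular $\sup|R|=O_\PP(\sqrt n)$. Also, for any $l_n=o(n)$, the oscillation of $R$ over intervals of length $l_n$ is uniformly $o_\PP(\sqrt n)$. Since $\ell_n=o(n)$, we have $X\in[2\ell_n,n-2\ell_n]$ with probability tending to one. We work on this event.

\emph{Part (i).} The function $V_X(j)-j/2$ equals $\frac s2|j-X|$ plus a constant. From $\widehat h_n(\tau_n^*)\le\widehat h_n(\lfloor X\rfloor)$ and \eqref{eq:HV},
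\begin{equation}\label{eq:argmin}
\frac s2|\tau_n^*-X|\le\frac2\eps+1+\big|R(\tau_n^*)-R(\lfloor X\rfloor)\big|.
\end{equation}
The right side is $o_\PP(n)$, which proves (i). It follows in turn that the last term in \eqref{eq:argmin} is $o_\PP(\sqrt n)$.

\emph{Part (ii).} Uniformly over integers $x\in[\ell_n,n-\ell_n]$,
\[
h_n(x+\ell_n)-h_n(x-\ell_n)-\ell_n=\psi(x-X)+o_\PP(\sqrt n),\qquad
\psi(y):=\int_{y-\ell_n}^{y+\ell_n}\Big(\phi(v)-\frac12\Big)\dd v.
\]
The function $\psi$ is odd and increasing. Since $\eps\ell_n\to\infty$, for $|y|\le\ell_n$ and large $n$ we have $\psi'(y)\ge\phi(\ell_n)-1/2\ge s/4$. As $\ell_n\ge\sqrt n$, it follows that $\xi_n-X=o_\PP(\sqrt n)$. Finally $\sup|H_{\xi_n}-H_X|\le s|\xi_n-X|$, so \eqref{eq:X} proves (ii).

\emph{Part (iii).} Suppose $\eps\sqrt n\to\infty$. Then $\kappa=0$, and \eqref{eq:argmin} gives $\tau_n^*-X=o_\PP(\sqrt n)$. By \eqref{eq:HV}, $\sup|H_X-V_{\tau_n^*}|=o_\PP(\sqrt n)$. So \eqref{eq:X} implies \eqref{eq:FCLT}.

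Conversely, suppose that \eqref{eq:FCLT} holds and that $\eps\sqrt n\le A<\infty$ along a subsequence. Put $l:=\lfloor\sqrt n/A\rfloor$, so that $\eps l\le1$. With probability tending to one $\tau_n^*\in[l,n-l]$, and \eqref{eq:FCLT} gives
\[
h_n(\tau_n^*+l)-2h_n(\tau_n^*)+h_n(\tau_n^*-l)=sl+o_\PP(\sqrt n).
\]
By \eqref{eq:X}, the same second difference is at most $l^2\sup\phi'+o_\PP(\sqrt n)$. But $l^2\sup\phi'=s^2\eps l^2/4\le sl/4$, and $l$ is of order $\sqrt n$. This contradiction completes the proof.\qed

\end{document}
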